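\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}

\title{Necessary and Sufficient Cone Conditions for\\
Normally Hyperbolic Invariant Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a $C^1$ map, possibly non-invertible, which has two invariant families
of cones in an isolating block over a closed manifold $\Lambda$. We attach to it
two integers, each found by counting the solutions of one system of equations.
When the cones are expanded, the maximal invariant set is a nonempty normally
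hyperbolic manifold if and only if both integers equal one. Every compact
connected normally hyperbolic manifold arises in this way. We need no inverse
map, no relation between the two cones and no bound on the thickness of the
block. If the cones depend only on the base point, expansion is not needed for
the existence of an invariant $C^1$ manifold. We also treat the chains of
covering relations of Capi\'nski and Sim\'o. When these isolate the invariant
set, it is a $C^1$ normally hyperbolic manifold, whether or not their inequality
between the forward and backward cones holds.
\end{abstract}

\section{Introduction}

This paper gives a criterion for a map to have a normally hyperbolic invariant
manifold in a prescribed region of its state space. Our starting point is the
main theorem of Capi\'nski and Sim\'o \cite{CS}. It assumes covering relations
and cone conditions for a diffeomorphism, the same for its inverse, and an
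inequality between the two cones. Its conclusion is a Lipschitz invariant graph
over a closed manifold $\Lambda$. We go beyond it in four ways.
\begin{itemize}
\item For a block of any thickness, and cone conditions on $Df$ alone, two
degrees $d_u,d_s$ decide whether the maximal invariant set is a normally
hyperbolic manifold (Theorem \ref{th:main}). If it is, it is diffeomorphic to
$\Lambda$ and has the smoothness given by its rates, with no loss of derivatives.
\item If the cones depend only on the point of $\Lambda$, an invariant $C^1$
manifold exists without any expansion or contraction of vectors (Theorem
\ref{th:main}).
\item The assumptions are necessary. They hold around every compact connected
normally hyperbolic manifold, for the first iterate of the map (Theorem
\ref{th:converse}).
\item In the setting of \cite{CS} itself, where the number of iterates varies
from box to box, we remove the inequality between the cones and obtain a $C^1$
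normally hyperbolic manifold. It is still a graph if the atlas of $\Lambda$ is
conformal, which is always so for invariant curves (Corollary \ref{cor:CS}).
Here we state an isolation assumption which is tacit in \cite{CS}. Some such
assumption is needed (Remark \ref{rem:isolation}).
\end{itemize}

The closest later result is that of Capi\'nski and Zgliczy\'nski \cite{CZ2},
which continues \cite{CZ1}. It gives $C^k$ manifolds for $C^{k+1}$ maps that need
not be invertible. It requires a thin block, rate conditions comparing suprema
and infima over the whole block for the first iterate, and a backward cone
condition on pairs of points. Examples in \cite{CZ2} show that the last condition
cannot simply be dropped. We find exactly what is needed in its place, namely
surjectivity on the fundamental group (Lemma \ref{lem:pi1}). Berger and
Bounemoura \cite{BB} dispense with expansion, but work with embeddings close to
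one that already has an invariant manifold. Other non-perturbative criteria are
in \cite{BLZ,BKZ}. Covering relations without cones give an invariant set which
meets every fibre \cite{CK} and carries the cohomology of $\Lambda$ \cite{SC},
but which need not be a manifold. Bonatti and Crovisier \cite{BC} characterize
the partially hyperbolic sets that are contained in a center manifold.

Several of our tools are borrowed. Isolating blocks with cones go back to McGehee
\cite{Mc}, and we follow horizontal discs as in \cite{CZ1,CS}. The use of
Schauder's theorem, and of limits of secants to obtain smoothness, comes from
\cite{BB}. Monotone quadratic forms are a method of Lewowicz \cite{Le} and
Wojtkowski \cite{Wo}. Higher smoothness is proved by the fibre contraction
argument of \cite{HPS}.

Section \ref{sec:setup} fixes the notation. Section \ref{sec:geometric} defines
the degrees, constructs the center-stable manifold and then proves the main
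theorem. Section \ref{sec:verification} discusses how the assumptions are
checked, treats chains of covering relations, and proves necessity. Section
\ref{sec:examples} contains examples.

\section{Setup}\label{sec:setup}

For a linear map we write $m(A)=\min_{|v|=1}|Av|$. A subspace is \emph{positive}
or \emph{negative} for a quadratic form if the form has that sign on its nonzero
vectors. A \emph{secant direction} of a set $W$ at $z\in W$ is a vector which in
a chart equals $\lim t_k(q_k-q_k')$, where $t_k>0$ and $q_k,q_k'\in W$ tend to
$z$. Let $W$ be the graph of a continuous function on a convex set with nonempty
interior. If at each point the secant directions lie in the graph of a linear
map, then the function is strictly differentiable everywhere, and hence $C^1$.

Let $\Lambda$ be a smooth compact connected manifold without boundary, of
dimension $c$. Let $V^u,V^s$ be smooth Euclidean vector bundles over $\Lambda$ of
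ranks $u,s$, with metric connections. Put $M=V^u\oplus V^s$ and $n=c+u+s$, and
write points of $M$ as $z=(\lambda,x,y)$. Our block and its projections are
\[
D=\{|x|\le1,\ |y|\le1\},\qquad D^u=\pi_{\lambda,x}D,\qquad D^s=\pi_{\lambda,y}D .
\]
The connections give a splitting $T_zM=H\oplus X\oplus Y$, written
$v=(v_\lambda,v_x,v_y)$, with
\[
d|x|^2(v)=2\langle x,v_x\rangle,\qquad d|y|^2(v)=2\langle y,v_y\rangle .
\]
We use a Riemannian metric for which it is orthogonal. For
$M=\Lambda\times\R^u\times\R^s$ it is the coordinate splitting.

Let $\U\subset M$ be open and let $f:\U\to M$ be $C^1$. Put
\[
R=\{(z,z')\in D\times D:\ z\in\U,\ z'=f(z)\}.
\]
An \emph{orbit in $D$} is a sequence whose consecutive pairs lie in $R$. Let
$W^+$ be the set of points with an infinite forward orbit in $D$, and $W^-$ the
set of points with an infinite backward orbit in $D$. The maximal invariant set
is $K=W^+\cap W^-$.

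\begin{definition}\label{def:nh}
Let $f$ restrict to a diffeomorphism of a compact boundaryless $C^1$ submanifold
$Z$, and let $r\ge1$ be an integer. We call $Z$ \emph{$r$-normally hyperbolic} if
there are a continuous splitting $T_ZM=E^u\oplus TZ\oplus E^s$, with
$Df E^u=E^u$ and $Df E^s\subset E^s$, and $k\ge1$ such that at every point of $Z$
\[
m(Df^k|E^u)>\max(1,\|Df^k|TZ\|)^r,\qquad
\|Df^k|E^s\|<\min(1,m(Df^k|TZ))^r .
\]
Terms referring to a zero bundle are omitted. For $r=1$ we say \emph{normally
hyperbolic}. The splitting is \emph{dominated} if the inequalities hold for $r=1$
with the entry $1$ deleted from the maximum and the minimum.
\end{definition}

\section{Geometric construction of the manifolds}\label{sec:geometric}

We begin with the linear algebra of cones and then state our assumptions on $f$.
The degrees are obtained by following discs through the block. When both equal
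one, we build a center-stable manifold, obtain a center-unstable manifold by
symmetry, and intersect the two.

\subsection{Cones and monotone forms}

For $k$ in an interval of integers, let $T_k$ be Euclidean spaces of dimension
$n$, and let $L_k\subset T_k\times T_{k+1}$ be subspaces of dimension $n$. A
\emph{tangent orbit} is a sequence with $(v_k,v_{k+1})\in L_k$. In applications
$L_k$ is the graph of $Df$. We use subspaces so that time can be reversed.

Quadratic forms $Q_k$ on $T_k$ of signature $(p,n-p)$ are \emph{monotone} if, for
some $C_0$ and some $\tau_k\in[C_0^{-1},C_0]$, we have $|Q_k(v)|\le C_0|v|^2$ and
\begin{equation}\label{eq:mono}
Q_{k+1}(v')-\tau_kQ_k(v)\ge C_0^{-1}(|v|^2+|v'|^2)\qquad\text{for }(v,v')\in L_k .
\end{equation}
The forms $-Q_k$ are then monotone in reversed time.

\begin{lemma}\label{lem:slow}
Let $Q_k$ be monotone and put $\mu_{ij}=(\tau_i\cdots\tau_{j-1})^{1/2}$. There
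are $C$ and $\kappa<1$, depending only on $C_0$, such that for every tangent
orbit and $i<j$
\begin{equation}\label{eq:growth}
\begin{aligned}
Q_i(v_i)\ge0\quad&\Longrightarrow\quad |v_j|\ge C^{-1}\kappa^{i-j}\mu_{ij}|v_i|,\\
Q_j(v_j)\le0\quad&\Longrightarrow\quad |v_j|\le C\kappa^{j-i}\mu_{ij}|v_i|.
\end{aligned}
\end{equation}
If $k$ ranges over $k\ge0$, the tangent orbits with $Q_k(v_k)\le0$ for all $k$
form a vector space of dimension $n-p$, called the \emph{slow space}. Evaluation
at $k=0$ identifies it with a negative subspace for $Q_0$. The slow spaces of any
two monotone sequences for the same $L_k$ are nested.
\end{lemma}

\begin{proof}
Put $q_k=Q_k(v_k)/\mu_{ik}^2$, $r_k=|v_k|^2/\mu_{ik}^2$ and
$\varepsilon=C_0^{-3}$. Then $|q_k|\le C_0r_k$ and
\[
q_{k+1}-q_k\ge C_0^{-2}(r_k+r_{k+1})\ge\varepsilon(|q_k|+|q_{k+1}|).
\]
If $q_i\ge0$, this gives $C_0r_j\ge q_j\ge(1+\varepsilon)^{j-i-1}C_0^{-2}r_i$. If
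$q_j\le0$, it gives $C_0r_i\ge-q_i\ge(1+\varepsilon)^{j-i-1}C_0^{-2}r_j$. This
proves \eqref{eq:growth}.

Thus $|v_k|/\mu_{0k}$ tends to zero for slow orbits and to infinity for all
others. So the slow orbits form a vector space. They are determined by $v_0$, by
\eqref{eq:growth}, and $Q_0(v_0)<0$ if $v_0\ne0$, by \eqref{eq:mono}. Hence the
dimension is at most $n-p$.

The tangent orbits $(v_0,\dots,v_j)$ with $v_j$ in a given negative $(n-p)$-plane
form a space of dimension at least $n-p$. They satisfy $Q_k(v_k)\le0$ and
$|v_k|\le C\mu_{0k}|v_0|$. Their initial vectors therefore fill a subspace of
dimension at least $n-p$. Any limit of these subspaces as $j\to\infty$ consists
of initial vectors of slow orbits.

Finally, suppose that $v$ is slow only for the first sequence of forms, and $w$
only for the second. Then both $|v_k|/|w_k|$ and $|w_k|/|v_k|$ tend to zero,
which is impossible.
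\end{proof}

\begin{lemma}\label{lem:split}
Let $L_k$, $k\in\mathbb Z$, be graphs of linear maps $A_k$. Let $Q_k$ and $P_k$
have signatures $(u,n-u)$ and $(s,n-s)$, and let $Q_k$ and $-P_k$ be monotone.
Let $E^{cs}_k,E^s_k\subset T_k$ be the slow spaces of $Q,-P$ in forward time, and
let $E^u_k,E^{cu}_k\subset T_k$ be those of $-Q,P$ in backward time. These spaces
do not depend on the forms, and
\[
E^s_k\subset E^{cs}_k,\qquad E^u_k\subset E^{cu}_k,\qquad
T_k=E^u_k\oplus E^{cs}_k=E^{cu}_k\oplus E^s_k .
\]
The map $A_k$ sends $E^s_k,E^{cs}_k$ into, and $E^u_k,E^{cu}_k$ onto, the
corresponding spaces at time $k+1$. For $A=A_{k+j-1}\cdots A_k$ we have
\begin{equation}\label{eq:dom}
\|A|E^{cs}_k\|\le C\kappa^j\,m(A|E^u_k),\qquad
\|A|E^s_k\|\le C\kappa^j\,m(A|E^{cu}_k),
\end{equation}
where $C$ and $\kappa<1$ depend only on $C_0$.
\end{lemma}

\begin{proof}
The four spaces have dimensions $n-u$, $s$, $u$, $n-s$. Since slow spaces are
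nested, we get the independence of the forms and the two inclusions. For $Q_k$
the space $E^u_k$ is positive and $E^{cs}_k$ is negative. For $P_k$ the same is
true of $E^s_k$ and $E^{cu}_k$. This gives the direct sums. A slow orbit remains
slow when its first term is deleted, and together with the dimensions this gives
the invariance. Dividing the two estimates in \eqref{eq:growth} gives
\eqref{eq:dom}.
\end{proof}

We shall apply this along the orbits of a compact invariant manifold $Z$, with a
common $C_0$, knowing that $E^{cs},E^{cu}$ are continuous and that
$TZ=E^{cs}\cap E^{cu}$. The bounds \eqref{eq:dom} then characterize the vectors
of $E^u$ within $E^{cu}$, and those of $E^s$ within $E^{cs}$. They pass to
limits, so $E^u$ and $E^s$ are continuous, and $E^u\oplus TZ\oplus E^s$ is a
dominated splitting.

The next lemma will tell us when $Z$ is a graph. For forms $Q,P$ on
$H\oplus X\oplus Y$ consider two conditions.
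\begin{itemize}
\item[(G1)] $X\oplus Y$ is positive for $Q+P$.
\item[(G2)] $H$ is orthogonal to $X\oplus Y$ for both forms, and their
restrictions to $H$ are proportional.
\end{itemize}
For diagonal forms, (G1) is the inequality assumed in the main theorem of
\cite{CS}. Condition (G2) holds for \emph{any} two forms of the type
$\alpha|v_x|^2+\beta|v_y|^2+\gamma|v_\lambda|^2$.

\begin{lemma}\label{lem:graph}
Let $E^u\subset E^{cu}$ and $E^s\subset E^{cs}$ have dimensions $u,n-s,s,n-u$.
Assume that $X,E^u$ are positive and $H\oplus Y,E^{cs}$ negative for $Q$, and
that $Y,E^s$ are positive and $H\oplus X,E^{cu}$ negative for $P$. Write
\[
E^{cs}\cap(X\oplus Y)=\{v_x=B_1v_y\},\qquad E^{cu}\cap(X\oplus Y)=\{v_y=B_2v_x\}.
\]
Either of (G1), (G2) implies $\det(I-B_1B_2)>0$. With (G1), the assumptions on
$E^u,E^s$ are not needed.
\end{lemma}

\begin{proof}
It suffices to show that $I-tB_1B_2$ is invertible for $t\in[0,1]$. Assume (G1),
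and let $v\in X\oplus Y$ satisfy $v_x=tB_1v_y$ and $v_y=B_2v_x$. Then $P(v)\le0$.
Also $Q(v)\le0$, because $Q$ is convex along $X$. Hence $v=0$.

Assume (G2), and rescale $P$ so that $Q=P$ on $H$. Let $Q^*,P^*$ be the dual
forms on covectors. Then $F=Q^*-P^*$ depends only on the restriction
$(\xi,\eta)$ of a covector to $X\oplus Y$. The annihilator of a maximal negative
subspace is positive for the dual form, and that of a maximal positive subspace
is negative. A covector which annihilates $E^{cs}$ also annihilates $E^s$, so $F$
is positive on the annihilator of $E^{cs}$. In the same way $F$ is positive on
the annihilator of $H\oplus Y$, and negative on those of $E^{cu}$ and
$H\oplus X$. That is, for $\xi,\eta\ne0$,
\[
F(\xi,-B_1^T\xi)>0,\quad F(\xi,0)>0,\qquad F(-B_2^T\eta,\eta)<0,\quad F(0,\eta)<0 .
\]
By the last inequality $F$ is concave in $\eta$, so $F(\xi,-tB_1^T\xi)>0$. This
covector therefore does not have the form $(-B_2^T\eta,\eta)$, which means that
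$\xi\ne tB_2^TB_1^T\xi$.
\end{proof}

\subsection{Block conditions and cone conditions}

\begin{definition}
The map $f$ satisfies \emph{block conditions} if $R$ is compact, and $|x|<1$,
$|y'|<1$ for all $(z,z')\in R$.
\end{definition}

Compactness is automatic when $D\subset\U$. We fix $\rho<1$ which bounds $|x|$
and $|y'|$ on $R$.

Let $\{O_a\}$ and $\{O'_b\}$ be finite covers of $D$ by relatively open sets. Let
$Q_a$ and $P_b$ be continuous fields of quadratic forms on their closures, such
that
\begin{equation}\label{eq:align}
\begin{aligned}
&X\text{ is positive and }H\oplus Y\text{ is negative for }Q_a,\\
&Y\text{ is positive and }H\oplus X\text{ is negative for }P_b .
\end{aligned}
\end{equation}
We say that $Q_a$ is \emph{present} at the points of $O_a$, and $P_b$ at the
points of $O'_b$. Several forms may be present at one point. As in \cite{CS},
this lets a cone deform for a variable number of iterates before it returns into
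itself. The cones are \emph{fibre independent} if the covers and the forms,
written in terms of $(v_\lambda,v_x,v_y)$, depend only on $\lambda$.

\begin{definition}
The map $f$ satisfies \emph{cone conditions} if the following holds for every
$(z,z')\in R$, where $L$ is the graph of $Df(z)$ and $(v,v')$ ranges over
$L\setminus\{0\}$.
\begin{enumerate}
\item If $z\in\overline{O_a}$, there is $b$ with $z'\in O_b$ such that
$Q_a(v)\ge0$ implies $Q_b(v')>0$.
\item If $z'\in\overline{O'_b}$, there is $a$ with $z\in O'_a$ such that
$P_b(v')\ge0$ implies $P_a(v)>0$.
\end{enumerate}
It satisfies \emph{expansion conditions} if there is $N\ge1$ such that, for every
nonzero tangent orbit over an orbit $z_0,\dots,z_N$ in $K$,
\[
Q_a(v_0)\ge0\ \Longrightarrow\ |v_N|>|v_0|,\qquad
P_b(v_N)\ge0\ \Longrightarrow\ |v_0|>|v_N|
\]
whenever $z_0\in\overline{O_a}$ and $z_N\in\overline{O'_b}$.
\end{definition}

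These conditions are unchanged by the exchange $z\leftrightarrow z'$,
$x\leftrightarrow y$, $Q\leftrightarrow P$. Up to the end of Theorem \ref{th:cs}
we use only that the graph of $f$ is an $n$-dimensional $C^1$ submanifold of
$M\times M$. Each statement thus has a \emph{mirror version}, even when $f$ is
not invertible. For the rest of Section \ref{sec:geometric} we assume block
conditions and cone conditions, and we record three consequences.

\medskip\noindent\emph{Monotone forms along orbits.}
Yuan's lemma \cite{Yu} states that if the maximum of two real quadratic forms is
everywhere nonnegative, then some convex combination of them is positive
semidefinite. On $L$ we have
$\max(Q_b(v'),-Q_a(v))\ge\delta(|v|^2+|v'|^2)$ for some $\delta>0$. Subtract the
right side, apply the lemma, and perturb the weights to make both positive. We
find $\tau>0$ such that
\begin{equation}\label{eq:tau}
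Q_b(v')-\tau Q_a(v)\quad\text{is positive definite on }L .
\end{equation}
This is an open condition, so by compactness finitely many $\tau$ suffice, with a
uniform lower bound. Hence every orbit in $D$ carries a monotone sequence of
present forms $Q_k$, with a uniform $C_0$. If the orbit has a first point, the
first form may be prescribed. If it has none, we start at time $-j$ and take a
diagonal subsequence as $j\to\infty$.

\medskip\noindent\emph{Expansion in the whole block.}
Under expansion conditions there are $C$ and $\kappa<1$ such that over every orbit
in $D$
\begin{equation}\label{eq:exp}
Q_0(v_0)\ge0\quad\Longrightarrow\quad|v_0|\le C\kappa^j|v_j| .
\end{equation}
Indeed, by compactness the expansion in $N$ steps holds with a uniform factor
greater than one in a neighbourhood of $K$. Any orbit in $D$ lies in that
neighbourhood except for a bounded number of initial and final points. On the
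remaining steps \eqref{eq:mono} gives $|v_k|\le C_0|v_{k+1}|$.

\medskip\noindent\emph{Transport of planes.}
Call $v\in T_zM$ \emph{admissible} if $Q_a(v)\le0$ for all forms $Q_a$ present at
$z$.
\begin{itemize}
\item[(T1)] Let $\Pi$ be a $u$-plane which is positive for a form present at $z$.
Then $L\cap(\Pi\times T_{z'}M)$ projects injectively to a subspace of $T_{z'}M$
which is positive for a form present at $z'$. So its dimension is at most $u$,
and the intersection is transversal.
\item[(T2)] If $(v,v')\in L\setminus\{0\}$ and $v'$ is admissible, then
$Q_a(v)<0$ for all forms present at $z$. So if $\Pi'$ is an $(n-u)$-plane of
admissible vectors, $L\cap(T_zM\times\Pi')$ is a transversal intersection. It
projects isomorphically to an $(n-u)$-plane of admissible vectors, which is
complementary to $X$.
\end{itemize}

\subsection{Horizontal discs and degrees}

Discs in a thick block need not fit in a chart, so we define them intrinsically.

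\begin{definition}
A \emph{horizontal disc} is a $C^1$ immersion $h:S\to D$ of a compact connected
$u$-manifold with boundary, such that $|x\circ h|=1$ on $\partial S$ and each
tangent plane is positive for some form $Q_a$ present at its point.
\end{definition}

The fibres of $\pi_{\lambda,y}:D\to D^s$ are horizontal discs, and we call them
\emph{$x$-fibres}. For $u=0$ a disc is a point, and the next two lemmas are
trivial. By \eqref{eq:align} there is $\ell$ such that $Q_a(v)\ge0$ implies
$|v|\le\ell|v_x|$. In particular $J\xi=(Dh\,\xi)_x$ defines an isomorphism
$J:TS\to h^*V^u$.

\begin{lemma}\label{lem:center}
On a horizontal disc, $x\circ h$ has exactly one zero, called the \emph{center}.
The diameter of $S$ in the induced metric is at most $8\ell$.
\end{lemma}

\begin{proof}
The zeros are isolated because $J$ is invertible. Away from them, approximate
$-J^{-1}(x/|x|)$ by a vector field $\xi$, smooth for a compatible smooth
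structure, with $|\xi|\le2\ell$ and $d|x|(\xi)\le-1/2$. It points inward on
$\partial S$. The trajectory from $t$ has length at most $4\ell|x(h(t))|$ and
converges to a zero. By this bound on the length, the basin of each zero is open.
Since $S$ is connected, there is exactly one basin.
\end{proof}

An \emph{admissible graph with $d$ sheets} is a continuous map
$g:\Sigma\to D\cap\{|x|<1\}$ with two properties. First,
$\pi_{\lambda,y}\circ g$ is a $d$-sheeted covering of $D^s$. Second, the image of
each local sheet, which is a graph $x=w(\lambda,y)$, has only admissible secant
directions.

\begin{lemma}\label{lem:meet}
For a horizontal disc $h$ and an admissible graph $g$ with $d$ sheets, there are
exactly $d$ pairs $(t,\sigma)\in S\times\Sigma$ with $h(t)=g(\sigma)$.
\end{lemma}

\begin{proof}
Pull the covering back to $S$ by $\pi_{\lambda,y}\circ h$. Each component of the
pullback is again a horizontal disc, so it has just one center. The pullback is
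therefore trivial. Each of its $d$ sheets gives a section $\omega$ of $h^*V^u$,
with $|\omega|<1$ and locally $\omega=w\circ\pi_{\lambda,y}\circ h$. We must show
that $x\circ h-\omega$ has exactly one zero.

The vector fields $J^{-1}(x\circ h-\omega)$ and $J^{-1}(x\circ h)$ both point
outward on $\partial S$. By the Poincar\'e--Hopf theorem they have the same total
index. This index is $1$ by Lemma \ref{lem:center}. It remains to show that each
zero $t_0$ of the first field is isolated and has index $1$.

Take bundle coordinates in which $H\oplus X\oplus Y$ is the coordinate splitting
at $h(t_0)$. For $\alpha\in[0,1]$ put
\[
F_\alpha(t)=x(h(t))-x(h(t_0))-\alpha\bigl(\omega(t)-\omega(t_0)\bigr).
\]
Suppose that $F_{\alpha_k}(t_k)=0$ with $t_0\ne t_k\to t_0$. The difference
quotients of $w$ are bounded, since $X$ is positive. Divide by $|t_k-t_0|$ and
pass to a subsequence. We obtain a nonzero vector $(v_\lambda,\alpha\eta,v_y)$
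tangent to the disc, where $(v_\lambda,\eta,v_y)$ is admissible. The vector
$(v_\lambda,0,v_y)$ is admissible too, and each $Q_a$ is convex along $X$. So the
tangent vector is admissible, a contradiction. Hence $t_0$ is an isolated zero of
$F_1$, and $J^{-1}F_1$ has the same index there as $J^{-1}F_0$. That index is
$1$, since $DF_0(t_0)=J$.
\end{proof}

For a horizontal disc $h$ let $S'=\{(t,z'):(h(t),z')\in R\}$. At points of this
compact set we have $t\notin\partial S$ and $|y'|<1$, by the block conditions. By
(T1), $S'$ is a $C^1$ $u$-manifold whose boundary is the regular level $|x'|=1$.
The map $(t,z')\mapsto z'$ makes each of its components a horizontal disc. We
call these the \emph{successors} of $h$.

Let $\Sigma_j$ be the set of orbits $(z_0,\dots,z_j)$ in $D$ with $x_j=0$, mapped
to $D$ by $z_0$.

\begin{lemma}\label{lem:degree}
There is an integer $d_u\ge0$ such that every horizontal disc has exactly $d_u$
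successors. Each $\Sigma_j$ is an admissible graph with $d_u^j$ sheets, and the
sheets are $C^1$.
\end{lemma}

\begin{proof}
The set $\Sigma_0=\{x=0\}$ is an admissible graph. Suppose that $\Sigma_j$ is
one, with $C^1$ sheets, and take a point of $\Sigma_{j+1}$. There $|y_1|<1$, so
$z_1$ is an interior point of a sheet of $\Sigma_j$. By (T2), the nearby pairs
$(z,z')$ in the graph of $f$ with $z'$ on that sheet form a $C^1$ manifold. On it
$\pi_{\lambda,y}z$ is a local diffeomorphism, and the $z$-components of its
tangent vectors are admissible. Since $|x_0|<1$, such a pair lies in $R$ exactly
when $|y|\le1$. So the compact space $\Sigma_{j+1}$ maps to $D^s$ by a local
homeomorphism, which is then a finite covering.

Let $d_u$ be the number of sheets of $\Sigma_1$. The successors of $h$ correspond
to their centers, that is, to the intersections of $h$ with $\Sigma_1$. By Lemma
\ref{lem:meet} there are $d_u$ of them. Thus the orbits of length $j$ which start
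on one $x$-fibre form $d_u^j$ horizontal discs. Their centers make up a fibre of
$\Sigma_j$.
\end{proof}

The mirror version defines $d_s$. Explicitly, for any one $\lambda_0\in\Lambda$,
\begin{equation}\label{eq:degrees}
\begin{aligned}
d_u&=\#\{(z,z')\in R:\ y=0,\ x'=0,\ \lambda=\lambda_0\},\\
d_s&=\#\{(z,z')\in R:\ y=0,\ x'=0,\ \lambda'=\lambda_0\}.
\end{aligned}
\end{equation}

\subsection{The invariant manifold -- main result}

We first construct the center-stable manifold.

\begin{theorem}\label{th:cs}
Let $d_u=1$. Assume that $f$ satisfies expansion conditions or that the cones are
fibre independent. Then there are a $C^1$ admissible graph
$W^{cs}=\{x=w^{cs}(\lambda,y)\}$ over $D^s$ and a continuous map
$\varphi:W^{cs}\to W^{cs}$ such that
\begin{equation}\label{eq:inv}
\{(z,z')\in R:\ z'\in W^{cs}\}=\{(z,\varphi(z)):\ z\in W^{cs}\}.
\end{equation}
The plane $T_zW^{cs}$ is the slow space of $Q$ along the $\varphi$-orbit of $z$.
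Under expansion conditions $W^{cs}=W^+$, and $W^{cs}$ is the $C^1$ limit of the
graphs $\Sigma_j$.
\end{theorem}

\begin{proof}
Let $\G$ be the set of continuous $w$ on $D^s$, with $|w|\le\rho$, whose graphs
are admissible. Give it the uniform norm. It contains $0$.

\emph{Compactness of $\G$.} Since $X$ is positive, the elements of $\G$ are
uniformly Lipschitz. Let $w_k\in\G$ converge to $w$, and let $Q_a$ be present at
a point $z$ of the graph of $w$. Work in bundle coordinates, and let $\bar Q$ be
$Q_a$ frozen at $z$. Fix $\varepsilon>0$ and a segment $[q,q+\xi]$ sufficiently
close to $\pi_{\lambda,y}z$. For large $k$, the derivative $\eta$ of
$t\mapsto w_k(q+t\xi)$ satisfies $\bar Q(\xi,\eta)\le\varepsilon|\xi|^2$ almost
everywhere. As $\bar Q$ is convex in $\eta$, Jensen's inequality gives
\[
\bar Q\bigl(\xi,\,w_k(q+\xi)-w_k(q)\bigr)\le\varepsilon|\xi|^2 .
\]
This passes to $w$. Since $\varepsilon$ is arbitrary, $w\in\G$. So $\G$ is
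compact.

\emph{The graph transform.} For $w\in\G$ let $R_w$ be the set of $(z,z')\in R$
with $z'$ on the graph of $w$. Each $x$-fibre has one successor, and by Lemma
\ref{lem:meet} it meets this graph once. So $(z,z')\mapsto\pi_{\lambda,y}z$ is a
continuous bijection from the compact set $R_w$ to $D^s$. Hence
\[
R_w=\{(z,\varphi_w(z)):\ z\in\operatorname{graph}\Gamma w\}
\]
with $\Gamma w$ and $\varphi_w$ continuous and $|\Gamma w|\le\rho$. A nonzero
secant direction $(v,v')$ of $R_w$ lies in $L$, and $v'$ is admissible. By (T2),
$v$ is nonzero and admissible. Thus $\varphi_w$ has locally bounded difference
quotients, and every secant direction $v$ of the graph of $\Gamma w$ extends to a
secant direction $(v,v')$ of $R_w$. It follows that $\Gamma w\in\G$. Since $R$ is
closed, $\Gamma:\G\to\G$ has a closed graph, and so it is continuous.

\emph{A fixed point.} Suppose that the cones are fibre independent. A secant
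direction for $(1-\alpha)w_0+\alpha w_1$ is the corresponding convex combination
of secant directions for $w_0$ and $w_1$ with the same $(v_\lambda,v_y)$. So $\G$
is convex, and Schauder's theorem gives a fixed point.

Suppose instead that expansion conditions hold. The orbits of length $j$ starting
on an $x$-fibre form a single horizontal disc. By Lemma \ref{lem:center} and
\eqref{eq:exp}, their initial points form a set of diameter at most
$8\ell C\kappa^j$. Hence $W^+$ meets each $x$-fibre at most once, and the
functions $\Gamma^j0$, whose graphs are the $\Sigma_j$, converge uniformly. The
limit is a fixed point. Its graph lies in $W^+$, and therefore equals $W^+$.

\emph{Smoothness.} Let $w^{cs}$ be the fixed point and
$\varphi=\varphi_{w^{cs}}$. By the above, each secant direction of $W^{cs}$ at
$z$ starts a tangent orbit of admissible vectors over the $\varphi$-orbit of $z$.
So it lies in the slow space, which is an $(n-u)$-plane complementary to $X$.
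Hence $w^{cs}$ is $C^1$, with the stated tangent planes.

Under expansion conditions, let vectors tangent to $\Sigma_j$ converge to
$v\in T_zM$ along a sequence $j\to\infty$. They start tangent orbits of
admissible vectors of length $j$. By \eqref{eq:growth}, a subsequence of these
converges to an infinite tangent orbit of admissible vectors. Its base points lie
in $W^+$, so by \eqref{eq:inv} they form the $\varphi$-orbit of $z$. Thus
$v\in T_zW^{cs}$, which proves $C^1$ convergence.
\end{proof}

\begin{theorem}[Main Theorem]\label{th:main}
Let the $C^1$ map $f$ satisfy block conditions and cone conditions.
\begin{enumerate}
\item If one of $d_u,d_s$ is zero, then both are, and $K$ is empty.
\item If $d_u\ge2$ or $d_s\ge2$, then the space of full orbits in $D$ is not
locally connected. In particular, $K$ is not a topological manifold on which $f$
is injective.
\item Let $d_u=d_s=1$. Assume that $f$ satisfies expansion conditions or that the
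cones are fibre independent. Then the $C^1$ graphs $W^{cs}$ and $W^{cu}$, given
by Theorem \ref{th:cs} and its mirror version, intersect transversally in a
manifold $\Lambda^*$ diffeomorphic to $\Lambda$. The map $f$ restricts to a
diffeomorphism of $\Lambda^*$, and there is a dominated splitting
$E^u\oplus T\Lambda^*\oplus E^s$. If any two forms $Q_a,P_b$ present at a common
point satisfy (G1) or (G2) there, then $\Lambda^*$ is the graph of a $C^1$
section over $\Lambda$.
\item Let $d_u=d_s=1$ and assume expansion conditions. Then $W^{cs}=W^+$,
$W^{cu}=W^-$, and $\Lambda^*=K$ is normally hyperbolic. All infinite forward and
backward orbits in $D$ converge to $K$. If $f$ is $C^r$ and $K$ is $r$-normally
hyperbolic, then $W^+$, $W^-$ and $K$ are $C^r$.
\end{enumerate}
Thus, under expansion conditions, $K$ is a nonempty normally hyperbolic manifold
if and only if $d_u=d_s=1$.
\end{theorem}

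\begin{proof}
\emph{Part 1.} Every pair in $R$ lies on a successor of an $x$-fibre. So $d_u=0$
exactly when $R$ is empty, and the same holds for $d_s$.

\emph{Part 2.} By symmetry let $d_u\ge2$. Then $d_s\ge1$. Fix a closed ball
$B\subset\Lambda$ around a point $\lambda_0$, and fix $j$. Over the part of $D^s$
above $B$, the covering $\Sigma_j$ splits into $d_u^j$ sheets. An orbit
$(z_0,\dots,z_j)$ starting above $B$ lies in one component of the set of orbits
of length $j$ which start on the $x$-fibre of $z_0$. This component is a
horizontal disc. \emph{Label} the orbit by the sheet containing its center.

The set of orbits with a given label is closed. Indeed, if such orbits converge,
their discs have a Hausdorff limit along a subsequence. The limit is a connected
set of orbits starting on one $x$-fibre, and it contains both the limit orbit and
a point of the given sheet. There are finitely many labels, so the label is
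locally constant. We give a longer orbit the label of its part $(z_0,\dots,z_j)$.

Each label is carried by a full orbit with $z_0$ above $\lambda_0$. To see this,
take $k\ge j$. Every disc has a successor, so some sheet of $\Sigma_k$ carries
the label. Above $\lambda_0$ this sheet is a continuous graph $x=w(y)$. A sheet
of the mirror version of $\Sigma_k$ gives a continuous graph $y=w'(x)$ of points
with backward orbits of length $k$. By Brouwer's theorem the two graphs meet.
This gives an orbit $(z_{-k},\dots,z_k)$ with the label, and we let $k\to\infty$.

Suppose that the space of full orbits is locally connected. Then the compact set
of full orbits with $z_0$ above $\lambda_0$ is covered by finitely many connected
sets of orbits with $z_0$ above $B$. Their number bounds $d_u^j$ for every $j$, a
contradiction. If $f|K$ is injective, the space of full orbits is homeomorphic to
$K$, which gives the last claim.

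\emph{Part 3.} Write $W^{cu}=\{y=w^{cu}(\lambda,x)\}$. The mirror version of
\eqref{eq:inv} is
\[
\{(z,z')\in R:\ z\in W^{cu}\}=\{(\psi(z'),z'):\ z'\in W^{cu}\},
\]
where $\psi:W^{cu}\to W^{cu}$ is continuous. The two identities show that $f$ is
a homeomorphism of $\Lambda^*=W^{cs}\cap W^{cu}$ with inverse $\psi$. The tangent
planes of $W^{cu}$ are the slow spaces of $P$ in backward time, so $Df$ maps
$T_{\psi(z)}W^{cu}$ onto $T_zW^{cu}$. Since $f\circ\psi=\mathrm{id}$, the map
$\psi$ is a $C^1$ embedding.

Take $z\in W^{cu}$ and monotone forms $Q_k$, $k\le0$, present along its
$\psi$-orbit. The slow space of $-Q$ in backward time is a $u$-plane which is
positive for $Q_0$. Slow spaces are nested, so it lies in $T_zW^{cu}$. Therefore
\begin{equation}\label{eq:trans}
W^{cu}\text{ is transversal to the graph of every $C^1$ element of }\G .
\end{equation}
No relation between $Q$ and $P$ has been used. In particular $\Lambda^*$ is a
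compact $C^1$ manifold of dimension $c$ in the interior of $D$. Lemma
\ref{lem:split}, with $E^{cs}=TW^{cs}$ and $E^{cu}=TW^{cu}$, gives the dominated
splitting.

For $w\in\G$ of class $C^1$ put $Z(w)=W^{cu}\cap\operatorname{graph}w$. By
\eqref{eq:trans}, the diffeomorphism type of $Z(w)$ is locally constant in the
$C^1$ topology. Clearly $Z(0)$ is diffeomorphic to $\Lambda$. For fibre
independent cones, the path $\alpha w^{cs}$ joins $0$ to $w^{cs}$ in $\G$. Under
expansion conditions, $Z(\Gamma^j0)=\psi^j(Z(0))$ and $\Gamma^j0\to w^{cs}$ in
$C^1$. In both cases $\Lambda^*$ is diffeomorphic to $\Lambda$.

The points of $\Lambda^*$ above $\lambda$ correspond to the fixed points of
$x\mapsto w^{cs}(\lambda,w^{cu}(\lambda,x))$. This map sends the closed unit ball
into its interior, so its total fixed point index is $1$. Under (G1) or (G2),
Lemma \ref{lem:graph} shows that every fixed point is nondegenerate with index
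$1$. So there is exactly one, and by the implicit function theorem it is a $C^1$
function of $\lambda$.

\emph{Part 4.} The equalities follow from Theorem \ref{th:cs}. By \eqref{eq:exp}
and its mirror version, $E^u$ is exponentially expanded and $E^s$ is
exponentially contracted. With \eqref{eq:dom} this is normal hyperbolicity. The
compact sets $f^k(W^+)$ and $\psi^k(W^-)$ decrease to $K$, which gives the
convergence.

For the last statement, suppose that $W=W^{cs}$ is $C^j$ with $1\le j<r$. Then
$\varphi=f|W$ is $C^j$. By (T1), $Df^k$ induces an isomorphism of the quotients
$TM/TW$ at $z$ and $\varphi^k(z)$. Let $N_k(z)$ be its inverse, and put
\[
a_k(z)=\|N_k(z)\|\max(1,\|D\varphi^k(z)\|)^r .
\]
This quantity is submultiplicative along orbits. By $r$-normal hyperbolicity it
tends to zero uniformly on $K$. Since $\varphi^k(W)$ decreases to $K$, it tends
to zero uniformly on $W$.

View $\sigma=TW$ as a section of $\mathrm{Hom}(H\oplus Y,X)$ over $D^s$. It
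satisfies $\sigma=\Phi(\cdot,\sigma\circ\varphi^k)$, where $\Phi$ takes preimages
of planes under $Df^k$ and is $C^j$. Up to uniformly bounded identifications,
$\partial_2\Phi$ along $\sigma$ is the map $B\mapsto N_kB\,D\varphi^k$. So for a
fixed large $k$ we have
\[
\|\partial_2\Phi\|\max(1,\|D\varphi^k\|)^j<1/2\qquad\text{near }\sigma .
\]
Start from a smooth $\sigma_0$ close to $\sigma$ and put
$\sigma_{l+1}=\Phi(\cdot,\sigma_l\circ\varphi^k)$. Then $\sigma_l\to\sigma$
uniformly. For $1\le i\le j$ the chain rule gives
$D^i\sigma_{l+1}=\mathcal L_l(D^i\sigma_l)+b_l$. Here $\mathcal L_l$ is linear
with norm at most $1/2$, and $\mathcal L_l,b_l$ depend continuously on the
derivatives of $\sigma_l$ of order less than $i$. By induction on $i$, the
$D^i\sigma_l$ converge uniformly. So $\sigma$ is $C^j$ and $W$ is $C^{j+1}$.

For $W^{cu}$ the argument is the same. We use $\psi$ for $\varphi$, let $N_k(z)$
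be the map of quotients induced by $Df^k(\psi^kz)$, and let $\Phi$ take images of
planes. Finally, $K$ is $C^r$ by transversality.
\end{proof}

\section{Verification of the conditions}\label{sec:verification}

Block conditions and cone conditions are finitely many strict inequalities for
$f$ and $Df$ on compact sets. By \eqref{eq:tau}, a cone condition is the positive
definiteness of a symmetric matrix. If one can take $\tau\ge1$ there and in the
mirror version, then Lemma \ref{lem:slow} gives the expansion conditions. We now
turn to the degrees, to coverings by several iterates, and to necessity.

\subsection{Computing the degrees}

The equations in \eqref{eq:degrees} have only nondegenerate solutions, by the
proof of Lemma \ref{lem:degree}. The second count can be replaced by topology.

\begin{lemma}\label{lem:pi1}
Assume block conditions and cone conditions, $D\subset\U$ and $d_u=1$. Then $d_s$
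is the index of $f_*\pi_1(D)$ in $\pi_1(M)$. In particular $d_s=1$ if $f|D$ is
homotopic to the inclusion, as for a time shift of a flow in $M$. Also $d_s=1$ if
$\Lambda$ has a finite fundamental group or a nonzero Euler characteristic.
\end{lemma}

\begin{proof}
Let $Z=\{(z,z')\in R:\ y=0,\ x'=0\}$. By Lemma \ref{lem:degree} and its mirror
version, $\lambda$ and $\lambda'$ are coverings $Z\to\Lambda$ with $d_u$ and
$d_s$ sheets. Since $d_u=1$, the points $z$ form a section of $D$, and
$\pi_\lambda\circ f$ on this section is a $d_s$-sheeted covering of $\Lambda$ by
itself. The number of sheets of a connected covering is the index of the image of
the fundamental group. For the last claim, a covering is injective on $\pi_1$,
and $\chi(\Lambda)=d_s\chi(\Lambda)$.
\end{proof}

\begin{remark}
The assumptions of \cite[Theorem 16]{CZ2} are a special case of those of Theorem
\ref{th:main}(4). With the constant $L<1$ of that paper, take
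$Q=|v_x|^2-L^2|(v_\lambda,v_y)|^2$ and $P=|v_y|^2-L^2|(v_\lambda,v_x)|^2$. The
rate conditions of order zero give our cone and expansion conditions. The
covering conditions give the block conditions and $d_u=1$. The backward cone
condition implies that two points with $y=0$, whose images lie in $D$ and have
the same $(\lambda',x')$, coincide. So $d_s=1$.
\end{remark}

\subsection{Manifolds from chains of covering relations}

In \cite{CS} the block need not cover itself. Each of finitely many boxes returns
after its own number of iterates. We state a version of this situation which
needs neither $\Lambda$ nor global coordinates.

In this subsection $f$ is a $C^1$ diffeomorphism of an $n$-manifold, and
$W^\pm,K$ are defined with a compact set $\N$ in place of $D$. A \emph{box} is a
subset of $\N$ identified by a $C^1$ chart with a product of closed balls in
$\R^u\times\R^s\times\R^c$. Fix
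$Q(x,y,\theta)=\alpha|x|^2-\beta|y|^2-\gamma|\theta|^2$ with
$\alpha,\beta,\gamma>0$. A \emph{$Q$-disc} is a graph over the whole $x$-ball of
a box, contained in that box, on which $Q(q-q')\ge0$.

\begin{definition}
The map $f$ satisfies \emph{chain conditions} if there are finitely many boxes
whose interiors cover $K$, and constants $\nu>1$, $\delta>0$, $k_0$, with the
following property. For each $Q$-disc $\Delta$ there are $1\le k\le k_0$ and
$\Delta_1\subset\Delta$ such that $f^k(\Delta_1)$ is a $Q$-disc and, in the
charts of the two boxes:
\begin{enumerate}
\item[(i)] $f^j(\Delta_1)\subset\N$ for $0\le j\le k$;
\item[(ii)] for $q,q'\in\Delta_1$ and $Q(v)\ge0$,
\[
Q(f^kq-f^kq')\ge\nu Q(q-q'),\qquad Q(Df^k(q)v)\ge\nu Q(v)+\delta|v|^2;
\]
\item[(iii)] $\Delta\cap W^+$ lies in $\Delta_1$, and $f^k$ maps it into the
interior of the second box.
\end{enumerate}
It satisfies \emph{backward chain conditions} if the same holds for $f^{-1}$ with
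$x$ and $y$ exchanged. The boxes, charts and form used for $f^{-1}$ may be
unrelated to those used for $f$.
\end{definition}

\begin{theorem}\label{th:chain}
If $f$ satisfies chain conditions and backward chain conditions, then $K$ is a
$C^1$ normally hyperbolic manifold of dimension $c$, possibly empty or
disconnected. The sets $W^+$ and $W^-$ are $C^1$ manifolds in the interiors of
their boxes, and they are transversal along $K$.
\end{theorem}

\begin{proof}
The first step is the argument of \cite{CS}. Applying the definition repeatedly
to a $Q$-disc gives nested nonempty compact subsets of it. By (i) their
intersection lies in $W^+$. Suppose that $q,q'\in W^+$ lie in one box and
$Q(q-q')>0$. They lie on a common $Q$-disc: project $x$ to the nearest point of
the segment $[\pi_xq,\pi_xq']$, and take $(y,\theta)$ from the corresponding
point of $[q,q']$. By (ii) and (iii), the value of $Q$ on the difference of their
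iterates is unbounded, which is impossible. So in each box the compact set $W^+$
is a continuous graph over $(y,\theta)$, on which $Q(q-q')\le0$.

Follow the orbit of a point of $W^+$ in a box, starting with any $Q$-disc through
it. Let $A=Df^k$ be the derivative between consecutive returns, at times $t$ and
$t+k$. These matrices lie in a compact set on which the second inequality of (ii)
holds. As in \eqref{eq:tau}, $Q(Av)-\tau Q(v)$ is uniformly positive definite for
some $\tau>0$ from a finite set. Use the form $Q$ at the return times, and for
$0<j<k$ define
\[
Q_{t+j}(Df^jv)=(1-j/k)\,\tau Q(v)+(j/k)\,Q(Av).
\]
The right side lies between $\tau Q$ and $Q\circ A$, so it has signature
$(u,n-u)$. The resulting sequence is monotone, with a uniform $C_0$.

The derivative maps secant directions of $W^+$ to secant directions of $W^+$. At
the returns, which are interior points by (iii), these satisfy $Q\le0$. So they
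lie in the slow space. Thus $W^+$ is $C^1$ inside the boxes, with the slow spaces
as tangent planes. The same holds for $W^-$.

For a full orbit in $K$ we can start this construction at any time $-j$. A
diagonal argument gives return times and monotone forms on all of $\mathbb Z$, for
both $f$ and $f^{-1}$. Lemma \ref{lem:split} now gives
$TW^++TW^-\supset E^{cs}\oplus E^u$, so the intersection is transversal, and it
gives a dominated splitting on $K$. The space $E^u$ is positive for $Q$ at the
returns, so by (ii) it is exponentially expanded. Likewise $E^s$ is exponentially
contracted.
\end{proof}

We recall the setting of \cite[Section 3]{CS}. There
$\N=\overline B_u\times\overline B_s\times\Lambda$ and
$U=B_u(0,r)\times B_s(0,r)\times\Lambda$. The boxes are products of
$\overline B_u(0,r)\times\overline B_s(0,r)$ with balls in charts of $\Lambda$,
and their interiors cover $U$. The cone conditions of \cite{CS} attach to each
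box a chain of covering relations in $\N$, along which diagonal forms increase.
The chain is followed by a strict widening of the cone, and by a change of chart
which gains a factor $\nu>1$. Let $\Delta_1$ be the part of $\Delta$ which
follows the chain. The lemma on images of horizontal discs in
\cite[Section 3.1]{CS} shows that $f^k(\Delta_1)$ is a $Q$-disc. Then (i) and
(ii) hold, the term $\delta|v|^2$ coming from the strict widening. We say that
the chains are \emph{isolating} if also $K\subset U$ and (iii) holds for $f$ and
$f^{-1}$.

\begin{corollary}\label{cor:CS}
Let $f$ satisfy the cone conditions and backward cone conditions of \cite{CS},
with isolating chains. Assume no inequality between the two cones. Then $K$ is a
$C^1$ normally hyperbolic manifold which projects onto $\Lambda$, and
$W^\pm\cap U$ are $C^1$ graphs.

Moreover, $K$ is the graph of a $C^1$ function on $\Lambda$ if the transition
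maps of the atlas are conformal. This covers every atlas for $c=1$, and atlases
of tori with translations as transition maps. For an arbitrary atlas the same
holds under the inequality (G1) assumed in \cite{CS}.
\end{corollary}

\begin{proof}
Theorem \ref{th:chain} applies, and its proof shows that $W^\pm\cap\overline U$
are continuous graphs. Points of $W^+$ in a box follow the chain, so they have
$|x|<r$, and similarly for $W^-$. As in Part 3 of Theorem \ref{th:main}, the
points of $K$ above $\lambda$ are the fixed points of a map of a ball into its
interior. So there is at least one. It remains to apply Lemma \ref{lem:graph} at
each of them.

Under (G1) use the two initial forms, for which $E^{cs}$ and $E^{cu}$
respectively are negative. For a conformal atlas, take the return times on
$\mathbb Z$ from the proof of Theorem \ref{th:chain}. Let $Q$ be the diagonal
form which the current chain assigns to time $0$. The space $E^u$ is positive at
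the preceding return and $E^{cs}$ is negative at the next one. Since the forms
increase along the chain, $E^u$ is positive and $E^{cs}$ is negative for $Q$.
Choose $P$ in the same way for $f^{-1}$. By conformality, $Q$ and $P$ satisfy
(G2).
\end{proof}

\begin{remark}\label{rem:isolation}
Isolation is not listed in \cite{CS}, but some such assumption is needed for the
invariance asserted there. Let $g$ be a diffeomorphism of the plane with
$g(x,y)=(\frac12+2x,\frac y2)$ and $g(\frac12+x,y)=(2x,\frac y2)$ for small
$(x,y)$. Let $f=g\times\mathrm{id}$ on $\R^2\times S^1$. For small $r$ the
assumptions of \cite{CS} hold with chains of length two, and yet
$f(U)\cap U=\emptyset$.
\end{remark}

\subsection{Necessity of the conditions}

\begin{theorem}\label{th:converse}
Let $Z$ be a compact connected normally hyperbolic manifold of a $C^1$ map $f$ of
a smooth manifold. In suitable $C^1$ coordinates, $Z$ is the maximal invariant
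set of a block in which $f$ satisfies block, cone and expansion conditions with
$d_u=d_s=1$. A single fibre independent pair $Q,P$ suffices.
\end{theorem}

\begin{proof}
We build adapted norms; compare \cite{Go} for the invertible case. Put
$E^{cs}=TZ\oplus E^s$. There are $k$, $\kappa<1$ and a continuous $\mu>0$ on $Z$
with
\[
\|Df^k|E^{cs}\|\le\kappa\mu,\qquad \mu\le\kappa\,m(Df^k|E^u).
\]
The product of $\mu^{1/k}$ over $jk$ consecutive points of an orbit is the
geometric mean of $k$ products of $\mu$ along orbits of $f^k$. Hence the cocycle
$\mu^{-1/k}Df$ contracts $E^{cs}$ and expands $E^u$ exponentially. Sum the
squared norms of its forward iterates on $E^{cs}$, and of its backward iterates
on $E^u$. This gives norms in which it contracts and expands in one step. In
these norms $Q(v)=|v^u|^2-|v^{cs}|^2$ satisfies $Q(Dfv)>\mu^{2/k}Q(v)$ for
$v\ne0$. The form $P=|v^s|^2-|v^{cu}|^2$ is built in the same way from $E^s$ and
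$E^{cu}=E^u\oplus TZ$. The expansion conditions hold over $Z$, because a vector
with $Q\ge0$ is comparable to its $E^u$-component, and a vector with $P\ge0$ to
its $E^s$-component.

The same summation for $Df$ gives further norms on $E^u,E^s$, with
$m(Df|E^u)>1>\|Df|E^s\|$. Approximate $E^u,E^s$ by $C^1$ bundles and take a
tubular neighbourhood. It is $C^1$ diffeomorphic to a neighbourhood of the zero
section of a smooth bundle $V^u\oplus V^s$, which we give smooth metrics close to
these last norms. On the zero section $H=TZ$, and $X,Y$ are close to $E^u,E^s$.
So \eqref{eq:align} holds. Extend $Q$ and $P$ independently of $(x,y)$.

In these coordinates
\[
|x'|\ge a|x|-\epsilon(|x|+|y|),\qquad |y'|\le b|y|+\epsilon(|x|+|y|)
\]
near the zero section. Here $b<1<a$ are fixed and $\epsilon$ is as small as we
wish. So a sufficiently thin block $\{|x|,|y|\le\varepsilon\}$, rescaled to
radius one, satisfies block conditions. The cone and expansion conditions hold in
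it by continuity. The equations $y=0$, $x'=0$ force $x=0$. Since $f|Z$ is a
bijection, \eqref{eq:degrees} gives $d_u=d_s=1$. By Theorem \ref{th:main}, $K$ is
a connected $c$-manifold. It contains $Z$, so it equals $Z$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A dissipative standard map}

Let $0<b<1$, let $g:\mathbb T^c\to\R^c$ be $C^1$, and consider
\[
f(\lambda,y)=(\lambda+\omega+y',\,y'),\qquad y'=by+g(\lambda),
\]
on $\mathbb T^c\times\R^c$. Assume only the one-sided bound
\[
\langle Dg(\lambda)q,q\rangle>-(1-\sqrt b)^2|q|^2\qquad\text{for }q\ne0 .
\]
Here $u=0$, and any block $\{|y|\le\varrho\}$ with $\varrho>\max|g|/(1-b)$ is
mapped into its interior. So $d_u=1$, and $d_s=1$ by Lemma \ref{lem:pi1}. Put
$q=v_\lambda$, $p=v_\lambda-v_y$ and $P(v)=|p|^2-\langle p,q\rangle/\sqrt b$.
This form satisfies \eqref{eq:align}. The derivative acts by $p'=q$ and
$q'=(1+b+Dg)q-bp$, so
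\[
bP(v)-P(Dfv)=|\sqrt b\,p-q|^2+
\frac{(1-\sqrt b)^2|q|^2+\langle Dg\,q,q\rangle}{\sqrt b}.
\]
The right side is positive definite, which gives the cone and expansion
conditions. By Theorem \ref{th:main}, the global attractor is a $C^1$ normally
hyperbolic graph over $\mathbb T^c$.

The constant is optimal. For $c=1$, a fixed point with $g'=-(1-\sqrt b)^2$ has
the double eigenvalue $\sqrt b$, which rules out a dominated splitting. We claim
no novelty for this threshold; see \cite{HLW} for sharp thresholds in such
models. The example shows that the criterion reaches it in the original
coordinates. In those coordinates the rate conditions of \cite{CZ2} require
$\|Dg\|<1-b$, whereas we need no upper bound on $Dg$.

\subsection{A manifold which is not a graph}

Let $u=s=c=1$ and $M=\R^2\times\R/\mathbb Z$. Let $J_\vartheta$ be the rotation
of $\R^3$ by $\vartheta$ about $(1,1,0)$. Its diagonal entries are
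$\frac{1+\cos\vartheta}2$, $\frac{1+\cos\vartheta}2$ and $\cos\vartheta$. Choose
a smooth $\vartheta(t)\in[0,2\pi/3]$ which equals $2\pi/3$ near $0$, vanishes for
$t\ge1/4$, and has $|t\vartheta'(t)|$ small. Then $\Psi(q)=J_{\vartheta(|q|)}q$
defines a diffeomorphism of $M$, and $D\Psi$ is close to $J_\vartheta$. Write
$(x,y,\lambda)=\Psi(\xi,\eta,t)$, and let $f$ be the map
$(\xi,\eta,t)\mapsto(k\xi,\eta/k,t)$ with $k$ large.

The block conditions hold, since $\Psi$ preserves $D$ and is the identity near
its boundary. The first two diagonal entries of $D\Psi$ and of $D\Psi^{-1}$ are
positive. So for small $\varepsilon$ the forms
\[
Q=dx\,d\xi-\varepsilon|v|^2,\qquad P=dy\,d\eta-\varepsilon|v|^2
\]
satisfy \eqref{eq:align}, and they are positive on $\partial_\xi$ and
$\partial_\eta$ respectively. If $Q(v)\ge0$ then $|d\xi(v)|\ge\varepsilon|v|$,
and similarly for $P$. Hence the cone and expansion conditions hold for large
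$k$. The set $K=\{\xi=\eta=0\}$ is a circle of fixed points, so $d_u=d_s=1$. On
it $\lambda=t\cos\vartheta(|t|)$ for $|t|\le1/2$, and this function is not
monotone. Thus $K$ is not a graph, and the graph statement in Theorem
\ref{th:main} does need an assumption such as (G1) or (G2).

\subsection{Degrees and alignment}

The solenoid map $(\lambda,y)\mapsto(2\lambda,\,y/4+e^{2\pi i\lambda}/2)$ has
$(d_u,d_s)=(1,2)$. The linear horseshoe has $c=0$ and $(d_u,d_s)=(2,2)$. Both
satisfy block, cone and expansion conditions.

The alignment \eqref{eq:align} cannot be omitted. On $\mathbb T^2\times\R$ take
$u=0$ and
\[
f(\lambda,y)=\bigl(A\lambda,\ \tfrac12y+\tfrac14\cos2\pi\lambda_1\bigr),\qquad
A=\begin{pmatrix}2&1\\1&1\end{pmatrix}.
\]
The block conditions hold and both counts \eqref{eq:degrees} equal one. The
stable eigenvalue of $A$ is less than $1/2$. So the invariant plane field spanned
by $Y$ and the unstable direction of $A$ has an invariant complementary line
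field, which is contracted more strongly. A cone around this line satisfies all
our requirements except \eqref{eq:align}. The set $K$ is the graph of
\[
w(\lambda)=\sum_{k\ge0}2^{-k-2}\cos2\pi(A^{-k-1}\lambda)_1 .
\]
The frequencies grow like $((3+\sqrt5)/2)^k$, so the Fourier coefficients of
$\nabla w$ are unbounded. Hence $w$ is not even Lipschitz, whereas for $u=0$
Theorem \ref{th:main} would make it $C^1$.

\section{Concluding comments}

Theorems \ref{th:main} and \ref{th:converse} characterize compact connected
normally hyperbolic manifolds by conditions on $f$ and $Df$ in a block. The
necessity part gives no lower bound on the thickness of the block, so it does not
say what arithmetic precision a computer assisted proof will need.

We leave two questions open. Without expansion conditions, we used fibre
independence to make $\G$ convex, and we do not know whether Theorem
\ref{th:main}(3) holds without it. We also do not know whether the graph
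statement of Corollary \ref{cor:CS} can fail for a non-conformal atlas when (G1)
is not assumed.

\end{document}
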